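# A short proof of Li-Bland's theorem on pseudo-Dirac structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li-Bland proved that a pseudo-Dirac structure in a Courant algebroid $E$ is a Lie algebroid, and that pseudo-Dirac structures correspond bijectively to VB-Dirac structures in $TE$. We give a short, self-contained proof. The central identity comes from evaluating one alternating expression on two triples of sections. No structure theory of double vector bundles, VB-Courant algebroids or Lie 2-algebroids is needed.

## 1. The theorem

### Courant algebroids

A *Courant algebroid* is a vector bundle $E\to M$ with a nondegenerate symmetric pairing, an anchor $a\colon E\to TM$, and a bilinear bracket on sections such that

- **(C1)** $[\![x,[\![y,z]\!]]\!]=[\![[\![x,y]\!],z]\!]+[\![y,[\![x,z]\!]]\!]$,
- **(C2)** $a(x)\langle y,z\rangle=\langle[\![x,y]\!],z\rangle+\langle y,[\![x,z]\!]\rangle$,
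- **(C3)** $[\![x,y]\!]+[\![y,x]\!]=D\langle x,y\rangle$.

Here $Df=a^*df$, so that $\langle Df,z\rangle=a(z)f$. Standard consequences [U] are $a[\![x,y]\!]=[a(x),a(y)]$ and the Leibniz rules
$$
[\![x,fy]\!]=f[\![x,y]\!]+(a(x)f)\,y,\qquad
[\![fx,y]\!]=f[\![x,y]\!]-(a(y)f)\,x+\langle x,y\rangle Df .
$$

### Pseudo-Dirac structures

Let $W\subseteq E$ be any subbundle over $M$. The pairing on $W$ may be degenerate, and its rank may vary. A *pseudo-connection* is a linear map $\nabla\colon\Gamma(W)\to\Omega^1(M,W^*)$ with
$$
\nabla(f\sigma)=f\nabla\sigma+df\otimes\langle\sigma,\cdot\rangle,\qquad
\omega(\sigma,\tau)+\omega(\tau,\sigma)=d\langle\sigma,\tau\rangle, \tag{1}
$$
where $\omega(\sigma,\tau):=\langle\nabla\sigma,\tau\rangle\in\Omega^1(M)$. For $\sigma,\tau,\upsilon\in\Gamma(W)$ put
$$
[\sigma,\tau]=[\![\sigma,\tau]\!]-a^*\omega(\sigma,\tau),\qquad
T(\sigma,\tau,\upsilon)=\langle\nabla_{a(\sigma)}\tau-\nabla_{a(\tau)}\sigma-[\sigma,\tau],\upsilon\rangle .
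$$
Call $(W,\nabla)$ *closed* if $[\sigma,\tau]\in\Gamma(W)$ for all $\sigma,\tau\in\Gamma(W)$. In that case define
$$
\Psi(\sigma,\tau,\upsilon)=\sum_{\rm cyc}\Big(\omega(\sigma,[\tau,\upsilon])+\iota_{a(\sigma)}d\big(\omega(\tau,\upsilon)\big)\Big)+d\big(T(\sigma,\tau,\upsilon)\big).
$$
A *pseudo-Dirac structure* is a closed pair with $\Psi=0$ [L1, Definition 4.1.2].

### The tangent prolongation

The manifold $TE$ is a vector bundle over $TM$, and also over $E$ through the usual projection $q\colon TE\to E$. Sections of $TE$ will always mean sections over $TM$. We regard functions and 1-forms on $M$ as functions on $TM$ that are fibrewise constant and fibrewise linear, respectively.

A local pseudo-orthonormal frame identifies $E|_U$ with $U\times V$, where $V$ has a constant metric. A point of $TE$ is then a triple $(X;v,v')$ with $X\in T_mM$ and $v,v'\in V$, and $q(X;v,v')=v$. The linear coordinates are $(v,v')$ over $TM$, and $(X,v')$ over $E$.

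Each $\sigma\in\Gamma(E)$ has a tangent lift and a core lift,
$$
\sigma_T(X)=(X;\sigma(m),X\sigma),\qquad \sigma_C(X)=(X;0,\sigma(m)).
$$
The bundle $TE\to TM$ carries the pairing
$$
\langle(X;v,v'),(X;w,w')\rangle=\langle v,w'\rangle+\langle v',w\rangle .
$$
These objects do not depend on the frame. They satisfy $\langle\sigma_T,\tau_T\rangle=d\langle\sigma,\tau\rangle$ and $\langle\sigma_C,\ell\rangle=\langle\sigma,q\ell\rangle$ for $\ell\in TE$.

The *tangent prolongation* of Boumaiza and Zaalani [BZ] is the Courant algebroid $TE\to TM$ with this pairing and with
$$
[\![\sigma_T,\tau_T]\!]=[\![\sigma,\tau]\!]_T,\quad
[\![\sigma_T,\tau_C]\!]=[\![\sigma_C,\tau_T]\!]=[\![\sigma,\tau]\!]_C,\quad
[\![\sigma_C,\tau_C]\!]=0. \tag{2}
$$
Its anchor sends $\sigma_T$ and $\sigma_C$ to the complete and vertical lifts of $a(\sigma)$. That is, for $f\in C^\infty(M)$ and $\theta\in\Omega^1(M)$,
$$
a(\sigma_T)f=a(\sigma)f,\quad a(\sigma_T)\theta=\mathcal L_{a(\sigma)}\theta,\quad
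a(\sigma_C)f=0,\quad a(\sigma_C)\theta=\theta(a(\sigma)). \tag{3}
$$

A *double subbundle with side $W$* is a submanifold $L\subseteq TE$ that is both a subbundle of $TE\to TM$ over all of $TM$ and a subbundle of $q\colon TE\to E$ over $W$. It is *Lagrangian* if $L=L^\perp$. It is a *VB-Dirac structure* if, in addition, $\Gamma(L)$ is closed under $[\![\cdot,\cdot]\!]$. Like every Dirac structure, $L\to TM$ is then a Lie algebroid.

> **Theorem** (Li-Bland [L1, Theorem 4.1.1]). Let $E\to M$ be a Courant algebroid.
>
> **(a)** If $(W,\nabla)$ is a pseudo-Dirac structure, then $[\cdot,\cdot]$ and $a|_W$ make $W$ a Lie algebroid.
>
> **(b)** Pseudo-Dirac structures $(W,\nabla)$ in $E$ correspond bijectively to VB-Dirac structures $L\subseteq TE$ with side $W$, by the rule
> $$\langle\sigma_T(X),\ell\rangle=\langle\nabla_X\sigma,q\ell\rangle\qquad(\sigma\in\Gamma(W),\ X\in TM,\ \ell\in L_X).\tag{4}$$
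>
> **(c)** Under this correspondence, $q\colon L\to W$ is a morphism of Lie algebroids.

## 2. Earlier proofs, and what is new

I know of two earlier approaches.

**Li-Bland's proof** [L1] first develops total quotients of double vector bundles, LA-vector bundles and VB-Courant algebroids (Propositions 2.5.2, 2.7.1, 3.1.1–3.1.3, 3.1.5 and 3.1.6). It then tests the involutivity of $L$ in two cases. Lemma 4.1.2 brackets a linear section with a core section. Proposition 4.1.3 brackets two linear sections, and reaches $\Psi$ by a long term-by-term expansion. Part (a) is deduced from (b). The later article [L2] also goes through the theory of double structures.

**Jotz Lean** ([J1, Proposition 8.5], [J3, Proposition 5.5]) generalises the correspondence to arbitrary VB-Courant algebroids. She uses an adapted Lagrangian splitting and the description of decomposed VB-Courant algebroids as split Lie 2-algebroids [J2]. For $TE$, this involves an auxiliary metric connection on all of $E$, together with its basic connections and basic curvature. We do not reprove her more general statement.

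**What is new here is the proof.** It simplifies three things.

1. The expansion that produces $\Psi$ is replaced by a symmetry argument (Lemma 3). One alternating expression gives the Courant tensor on sections of $L$, and the Lie derivative terms of $\Psi$ on tangent lifts. By symmetry, comparing these two values requires varying only one argument.
2. We use arbitrary lifts of sections of $W$, with no linearity requirement. Such lifts pass through every point of $L$, so there is only one case to check. A single congruence (Lemma 2) gives both closedness and part (c).
3. Part (a) is proved in a few lines inside $E$.

Several ingredients are older. The linear algebra in Lemma 1 is Courant's [C]. The form $B$ and fact (ii) below have counterparts in [L1, Propositions 3.1.5 and 3.1.2]. The Jacobiator formula (6) is stated without proof in a remark in [L1, §4.1]. The expression $K$ is modelled on the totally skew torsion of Alekseev–Xu [AX] and Gualtieri [G]. Everything we use beyond the background in §1 is proved below.

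## 3. Proof of (a)

Let $(W,\nabla)$ be closed. Inserting the definition of $[\sigma,\tau]$ into $T$ gives
$$
T(\sigma,\tau,\upsilon)=\iota_{a(\sigma)}\omega(\tau,\upsilon)-\iota_{a(\tau)}\omega(\sigma,\upsilon)+\iota_{a(\upsilon)}\omega(\sigma,\tau)-\langle[\![\sigma,\tau]\!],\upsilon\rangle .
$$
By (1), $d(\omega(\upsilon,\sigma))=-d(\omega(\sigma,\upsilon))$. Cartan's formula $\mathcal L=\iota d+d\iota$ therefore turns the definition of $\Psi$ into
$$
\begin{aligned}
\Psi(\sigma,\tau,\upsilon)={}&\sum_{\rm cyc}\omega(\sigma,[\tau,\upsilon])-d\langle[\![\sigma,\tau]\!],\upsilon\rangle\\
&+\mathcal L_{a(\sigma)}\omega(\tau,\upsilon)-\mathcal L_{a(\tau)}\omega(\sigma,\upsilon)+\mathcal L_{a(\upsilon)}\omega(\sigma,\tau).
\end{aligned}\tag{5}
$$

The bracket $[\cdot,\cdot]$ is skew by (C3) and (1). It satisfies the Leibniz rule because $\omega(\sigma,\tau)$ is $C^\infty(M)$-linear in $\tau$.

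For the Jacobi identity, note that $[\![\sigma,a^*\theta]\!]=a^*\mathcal L_{a(\sigma)}\theta$ for every 1-form $\theta$. Indeed, using (C2), both sides pair with $e\in\Gamma(E)$ to give $a(\sigma)\big(\theta(a(e))\big)-\theta([a(\sigma),a(e)])$. Hence
$$
[\sigma,[\tau,\upsilon]]=[\![\sigma,[\![\tau,\upsilon]\!]]\!]-a^*\Big(\mathcal L_{a(\sigma)}\omega(\tau,\upsilon)+\omega(\sigma,[\tau,\upsilon])\Big).
$$
Add this identity for $(\sigma,\tau,\upsilon)$, $(\tau,\sigma,\upsilon)$ and $(\upsilon,\sigma,\tau)$, with signs $+,-,+$. By (C1) and (C3), the double Courant brackets sum to $a^*d\langle[\![\sigma,\tau]\!],\upsilon\rangle$. So (5) gives
$$
[\sigma,[\tau,\upsilon]]-[\tau,[\sigma,\upsilon]]+[\upsilon,[\sigma,\tau]]=-a^*\Psi(\sigma,\tau,\upsilon). \tag{6}
$$
When $\Psi=0$, this is the Jacobi identity. ∎

## 4. Lagrangian double subbundles

**Lemma 1.** *Rule (4) is a bijection between Lagrangian double subbundles $L$ with side $W$ and pseudo-connections on $W$. Every such $L$ satisfies $q(L_X)=W_m$ for all $X\in T_mM$.*

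*Proof.* We start with the last claim. It holds for $X=0$, since $L$ contains the zero tangent vector at each point of $W$. Surjectivity is an open condition, so it holds for small $X$. It then holds for all $X$, because scaling tangent vectors by $c\ne0$ maps $L_X$ onto $L_{cX}$ without changing $q$.

Rule (4) is intrinsic and both kinds of object are local, so we may assume $E=U\times V$. Then $\sigma\mapsto\langle d\sigma,\cdot\rangle|_W$ is a pseudo-connection. By (1), the pseudo-connections are therefore exactly the operators
$$
\langle\nabla_X\sigma,w\rangle=\langle X\sigma,w\rangle+A_X(\sigma,w),\qquad A\in\Omega^1(U,\wedge^2W^*).
$$
For $\ell=(X;v,v')$ with $v\in W_m$, rule (4) becomes
$$
\langle w,v'\rangle=A_X(w,v)\quad\text{for all }w\in W_m. \tag{7}
$$

For any skew form $A_X$ on $W_m$, the solutions $(v,v')\in W_m\times V$ of (7) form an isotropic space of dimension $\dim V$. This space is thus Lagrangian, and it projects onto $W_m$.

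Conversely, let $L_X\subseteq V\times V$ be Lagrangian and project onto $W_m$. For $(v,v'),(w,w')\in L_X$ we have $\langle w,v'\rangle=-\langle w',v\rangle$. The common value depends only on $(w,v)$ and defines a skew form $A_X$. By dimension, $L_X$ is the solution space of (7).

So (7) matches Lagrangian subbundles of $TE\to TU$ satisfying $q(L_X)=W_m$ with smooth families $X\mapsto A_X\in\wedge^2W_m^*$.

Now fix $v\in W_m$. The map $V\to W_m^*$ given by the pairing is onto. Hence the solutions $(X,v')$ of (7) form a linear subspace of $T_vE$ exactly when $A_X(\cdot,v)$ is linear in $X$. If this holds for all $v$, then (7) is a linear system of constant rank on $TE|_W\to W$, and cuts out a subbundle. Thus $L$ is a double subbundle exactly when $A$ is a 1-form. ∎

## 5. The bracket on $L$

Fix $L$ and $(W,\nabla)$ related as in Lemma 1. No integrability is assumed.

Let $C\subseteq TE$ be the subbundle over $TM$ on which $q$ vanishes. It is isotropic, and it is spanned by the core lifts. Call $x\in\Gamma(TE)$ a *lift* of $\sigma\in\Gamma(E)$ if $q(x(X))=\sigma(m)$ for all $m\in M$ and $X\in T_mM$. Equivalently, $x-\sigma_T\in\Gamma(C)$. We need three facts.

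**(i)** *Every section of $W$ has a lift in $\Gamma(L)$, and every point of $L$ is a value of such a lift.*
By Lemma 1, $q\colon L\to W$ is fibrewise onto. So lifts exist, and we may add to them any section of the kernel bundle $L\cap C$.

**(ii)** *If $x$ is a lift and $\gamma\in\Gamma(C)$, then $[\![x,\gamma]\!]\in\Gamma(C)$.*
By (2) and the Leibniz rules, $[\![\sigma_T,g\,e_C]\!]$ and $[\![h\,e'_C,g\,e_C]\!]$ lie in $\Gamma(C)$ for all $e,e'\in\Gamma(E)$ and $g,h\in C^\infty(TM)$. Locally, $[\![x,\gamma]\!]$ is a sum of such terms.

**(iii)** *For $\theta\in\Omega^1(M)\subseteq C^\infty(TM)$, the section $D\theta$ of $TE$ is a lift of $a^*\theta$.*
By (3), $\langle D\theta,e_C\rangle=\theta(a(e))=\langle a^*\theta,e\rangle$ for all $e\in\Gamma(E)$.

From now on:

- $\sigma,\tau,\upsilon$ are sections of $W$;
- $x,y,z$ are arbitrary lifts of $\sigma,\tau,\upsilon$;
- $s,t,u$ are lifts of $\sigma,\tau,\upsilon$ that lie in $\Gamma(L)$.

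Since $C$ and $L$ are isotropic,
$$
0=\langle x-s,y-t\rangle=\langle x,y\rangle-\langle x,t\rangle-\langle y,s\rangle .
$$
Hence $B(x,y):=\langle x,t\rangle$ is independent of the choice of $t$. It depends on $y$ only through $\tau$, and
$$
B(x,y)+B(y,x)=\langle x,y\rangle,\qquad B(s,y)=0,\qquad B(\sigma_T,y)=\omega(\sigma,\tau). \tag{8}
$$
The last equation is rule (4).

**Lemma 2.** *The section $[\![x,y]\!]-DB(x,y)$ is a lift of $[\sigma,\tau]$. In particular, $[\![s,t]\!]$ is a lift of $[\sigma,\tau]$.*

*Proof.* By (ii) and (C3), modulo $\Gamma(C)$ we have
$$
[\![x,y]\!]-DB(x,y)\;\equiv\;[\![x,t]\!]-D\langle x,t\rangle\;=\;-[\![t,x]\!]\;\equiv\;-[\![t,s]\!]\;=\;[\![s,t]\!].
$$
So the class of the left side does not depend on the lifts $x,y$. For $x=\sigma_T$ and $y=\tau_T$, the left side is $[\![\sigma,\tau]\!]_T-D\omega(\sigma,\tau)$. By (iii), this is a lift of $[\sigma,\tau]$. ∎

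**Lemma 3.** *If $(W,\nabla)$ is closed, then $\langle[\![s,t]\!],u\rangle=-\Psi(\sigma,\tau,\upsilon)$.*

*Proof.* Consider the function on $TM$
$$
K(x,y,z)=\langle[\![x,y]\!],z\rangle-a(x)B(y,z)+a(y)B(x,z)-a(z)B(x,y).
$$

*$K$ is alternating.* By (C3), (C2) and (8),
$$
\begin{aligned}
K(x,y,z)+K(y,x,z)&=a(z)\big(\langle x,y\rangle-B(x,y)-B(y,x)\big)=0,\\
K(x,y,z)+K(x,z,y)&=a(x)\big(\langle y,z\rangle-B(y,z)-B(z,y)\big)=0.
\end{aligned}
$$
In particular, $K$ is invariant under cyclic permutations.

*Changing one lift.* The two middle terms of $K$ depend on $z$ only through $\upsilon$. The other two add up to $\langle r,z\rangle$, where $r=[\![x,y]\!]-DB(x,y)$. By Lemma 2, $r$ is a lift of $[\sigma,\tau]\in\Gamma(W)$. So (8) gives
$$
K(x,y,\upsilon_T)-K(x,y,u)=\langle r,\upsilon_T\rangle-B(r,\upsilon_T)=B(\upsilon_T,r)=\omega(\upsilon,[\sigma,\tau]).
$$
By cyclic invariance we may apply this to each argument in turn. This yields
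$$
K(s,t,u)=K(\sigma_T,\tau_T,\upsilon_T)-\sum_{\rm cyc}\omega(\sigma,[\tau,\upsilon]). \tag{9}
$$

*The two values.* By (8), $K(s,t,u)=\langle[\![s,t]\!],u\rangle$. By (2), (3) and (8),
$$
K(\sigma_T,\tau_T,\upsilon_T)=d\langle[\![\sigma,\tau]\!],\upsilon\rangle-\mathcal L_{a(\sigma)}\omega(\tau,\upsilon)+\mathcal L_{a(\tau)}\omega(\sigma,\upsilon)-\mathcal L_{a(\upsilon)}\omega(\sigma,\tau).
$$
Comparing with (5), the right side of (9) is $-\Psi(\sigma,\tau,\upsilon)$. ∎

## 6. Proof of (b) and (c)

**(b)** By Lemma 1, it remains to show that $\Gamma(L)$ is closed under the Courant bracket exactly when $(W,\nabla)$ is a pseudo-Dirac structure.

Suppose $\Gamma(L)$ is closed under the bracket. By Lemma 2, $[\sigma,\tau]$ has the lift $[\![s,t]\!]\in\Gamma(L)$, so it takes values in $q(L)=W$. Thus $(W,\nabla)$ is closed. Lemma 3 and the isotropy of $L$ then give $\Psi=0$.

Conversely, suppose $(W,\nabla)$ is a pseudo-Dirac structure. By the Leibniz rules and isotropy, $\langle[\![\cdot,\cdot]\!],\cdot\rangle$ is $C^\infty(TM)$-trilinear on $\Gamma(L)$. By Lemma 3 it vanishes on all triples of lifts $(s,t,u)$, so by (i) it vanishes identically. Hence brackets of sections of $L$ lie in $L^\perp=L$.

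**(c)** Let $p\colon TM\to M$ be the projection. By definition, $q\colon L\to W$ is a Lie algebroid morphism if its graph is a Lie subalgebroid of $W\times L$. This graph is a subbundle over the graph of $p$. By (i), it is spanned by the restrictions of the sections $(\sigma,s)$.

By Lemma 2, these sections are closed under the bracket:
$$
[(\sigma,s),(\tau,t)]=([\sigma,\tau],[\![s,t]\!]).
$$
Their anchors are tangent to the graph of $p$, because $s-\sigma_T\in\Gamma(C)$ and (3) give $a(s)f=a(\sigma)f$ for $f\in C^\infty(M)$. By the Leibniz rule, a subbundle spanned by sections with these two properties is a Lie subalgebroid. ∎
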